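\documentclass[12pt,reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{oldassertion}{Theorem}
\renewcommand{\theoldassertion}{\Alph{oldassertion}}
\newtheorem{remark}{Remark}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\trdeg{\operatorname{trdeg}}
\def\ord{\operatorname{ord}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Sine series with polynomial and power frequencies]{UNIFORM CONVERGENCE CRITERIA FOR SINE SERIES WITH ARBITRARY POLYNOMIAL AND POWER FREQUENCIES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every real polynomial $f$ we find the criterion for uniform convergence of $\sum c_k\sin f(k)x$ on $\R$. The coefficients may be monotone or, more generally, complex of mean value bounded variation. The criterion is $kc_k\to0$ if the values of $f$ are distributed symmetrically modulo every integer, and it is the convergence of $\sum c_k$ otherwise. We describe the polynomials of the first kind; a monic integer polynomial is among them exactly when $f(\rho-y)=-f(y)$ for an integer $\rho$. If $f$ is a finite sum of real powers which is not a polynomial, the criterion is $\sum|c_k|<\infty$. This last assertion is unconditional for rational exponents and uses Schanuel's conjecture for irrational ones. Criteria on bounded intervals are also given.
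\end{abstract}

{\bf Key words.} Uniform convergence, sine series, general monotone coefficients, Weyl sums, value distribution of polynomials, Riesz products.

\section{Introduction}

This paper deals with uniform convergence of the series
\begin{equation}\label{series}
\sum_{k=1}^{\infty}c_k\sin f(k)x,\qquad f(y)=\sum_{i=1}^m a_iy^{\alpha_i},
\end{equation}
where $a_i\in\R\setminus\{0\}$, $\alpha_1>\dots>\alpha_m\geq0$ and $\alpha:=\alpha_1>0$. The subject begins with the harmonic case \cite{CJ}.

\begin{oldassertion}[Chaundy, Jolliffe, 1916]
For $c_k\searrow0$, uniform convergence of $\sum c_k\sin kx$ on $\R$ is equivalent to $kc_k\to0$.
\end{oldassertion}

This criterion was carried over to general monotone (GM) sequences in \cite{T}, and to nonnegative and real sequences of mean value bounded variation in \cite{ZZY} and \cite{FTZ}, respectively. We write $\{c_k\}\in\mathrm{MVBVS}$ if $\{c_k\}$ is a bounded complex sequence and, for some $A>0$ and $\lambda\geq2$,
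\begin{equation}\label{mvbv}
\sum_{k=l}^{2l}|c_k-c_{k+1}|\leq\frac Al\sum_{l/\lambda\leq k\leq\lambda l}|c_k|,\qquad l\geq1.
\end{equation}
This class contains all nonnegative nonincreasing sequences, all sequences of rest bounded variation (RBVS), and all bounded GM sequences.

After the frequencies $k^{1/2}$ and $k^2$ had been treated in \cite{K}, the following results were obtained in \cite{Og} and \cite{G}.

\begin{oldassertion}[Oganesyan, 2021]\label{B}
Let $c_k\searrow0$.

(a) For $f(y)=y^\alpha$ with even $\alpha$, convergence of \eqref{series} at $\pi/2$ or at $2\pi/3$ forces $\sum c_k<\infty$.

(b) For an odd polynomial $f\in\Q[y]$, the condition $kc_k\to0$ implies uniform convergence of \eqref{series} on $\R$.

(c) For $f(y)=y^\alpha$ with $0<\alpha<2$, it implies uniform convergence on bounded sets.
\end{oldassertion}

\begin{oldassertion}[Gabdullin, 2022]\label{C}
Let $c_k\searrow0$ and $f(y)=y^\alpha$, $\alpha\notin\Z$. Uniform convergence of \eqref{series} on all bounded sets is equivalent to $kc_k\to0$. If $\alpha$ is rational, uniform convergence on $\R$ is equivalent to $\sum c_k<\infty$.
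\end{oldassertion}

Parts (a) and (b) of Theorem \ref{B} were proved also for RBVS, and the first assertion of Theorem \ref{C} for almost decreasing GM sequences. Another relevant result is the theorem of Arkhipov and Oskolkov \cite{AO}: the partial sums of $\sum k^{-1}\sin P(k)$ are bounded uniformly over odd real polynomials $P$ of a given degree. It handles odd $f$ when $kc_k$ itself decreases to zero.

These results give no criterion for polynomials such as $y^3+1$, $y^3+y^2$ or $y^3+\sqrt2\,y$, nor, on the whole line, for irrational powers. To treat all $f$ we need a definition. Write a real polynomial as
\begin{equation}\label{rep}
f=\theta_1f_1+\dots+\theta_rf_r,\qquad f_i\in\Z[y],
\end{equation}
with real $\theta_i$ linearly independent over $\Q$, and put $F=(f_1,\dots,f_r)$. We say that $F$ is {\it symmetric modulo $q$} if, for every $b\in\Z^r$, the congruences $F(k)\equiv b$ and $F(k)\equiv-b\pmod q$ have equally many solutions. We call $f$ {\it balanced} if $F$ is symmetric modulo every $q\geq1$.

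Let $e(z)=e^{2\pi iz}$, and for $R\in\Q[y]$ let $G(R)$ be the mean value of the periodic sequence $e(R(k))$. The space $V=\Q f_1+\dots+\Q f_r$ depends only on $f$, since it consists of the images of $f$ under the $\Q$-linear maps $\R\to\Q$ applied to the coefficients. By the finite Fourier transform,
\begin{equation}\label{real}
f\text{ is balanced}\iff G(R)\in\R\ \text{ for all }R\in V.
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm1}
Let $\{c_k\}\in\mathrm{MVBVS}$. Then

(a) if $f$ is a polynomial which is not balanced, series \eqref{series} converges uniformly on $\R$ if and only if $\sum c_k$ converges;

(b) if $f$ is a balanced polynomial, series \eqref{series} converges uniformly on $\R$ if and only if $kc_k\to0$;

(c) if $f$ is not a polynomial, and either all $\alpha_i$ are rational or Schanuel's conjecture holds, series \eqref{series} converges uniformly on $\R$ if and only if $\sum|c_k|<\infty$.
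\end{theorem}

\begin{remark}
Schanuel's conjecture states that $\trdeg_\Q\Q(z_1,e^{z_1},\dots,z_n,e^{z_n})\geq n$ whenever $z_1,\dots,z_n\in\mathbb C$ are linearly independent over $\Q$. According to \cite[Remark 1]{La}, a proof with a Lean formalization was announced by OpenAI in December 2026. We have not checked that proof, so we keep the conjecture as a hypothesis. It is used only for irrational exponents in part (c). Granting it, Theorem \ref{thm1} covers every $f$ in \eqref{series}. In particular, for $f(y)=y^\alpha$ and $c_k\searrow0$ the criterion is then $kc_k\to0$ for odd integers $\alpha$, and $\sum c_k<\infty$ for every other $\alpha>0$.
\end{remark}

The next theorem shows that a polynomial can be balanced only if its graph has a centre of symmetry on the horizontal axis.

\begin{theorem}\label{thm2}
A nonconstant real polynomial \eqref{rep} is balanced if and only if

(i) $f(\rho-y)=-f(y)$ identically for some $\rho\in\Q$, and

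(ii) $F$ is symmetric modulo the powers of each prime dividing the denominator of $\rho$.
\end{theorem}

For $\rho\in\Z$ condition (ii) is void. Thus every odd real polynomial is balanced, and so is $y(y+1)(2y+1)$. If $f\in\Z[y]$ is monic and satisfies (i), then $\rho$ is a sum of two roots of $f$, hence an integer. This gives

\begin{corollary}
Let $f\in\Z[y]$ be monic and nonconstant, and let $c_k\searrow0$. If $f(\rho-y)=-f(y)$ for some integer $\rho$, uniform convergence of \eqref{series} on $\R$ is equivalent to $kc_k\to0$. In all other cases it is equivalent to $\sum c_k<\infty$.
\end{corollary}

\begin{remark}
For $\rho\notin\Z$ condition (ii) may hold or fail. Both $(3y+1)^3$ and $y(3y+1)(3y+2)$ satisfy (i) with $\rho=-2/3$. The first is congruent to $1$ modulo $3$ and is not balanced. The second is congruent to $2y$ modulo $3$ as a polynomial. It therefore permutes the residues modulo every power of $3$ and is balanced.
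\end{remark}

Finally, we turn to intervals, which are always assumed to have positive length.

\begin{theorem}\label{thm3}
Let $\{c_k\}\in\mathrm{MVBVS}$. Then

(a) if $f\in\Q[y]$ and $\deg f\geq2$, uniform convergence of \eqref{series} on one interval implies uniform convergence on $\R$; if, moreover, $f$ is not balanced, there is a dense set of points, depending only on $f$, such that convergence at any one of them already implies this;

(b) if $f$ is not a polynomial, or if $f$ is a polynomial in which the coefficients of some two positive powers of $y$ have an irrational non-Liouville ratio, series \eqref{series} converges uniformly on a bounded interval containing $0$ if and only if $kc_k\to0$.
\end{theorem}

The Diophantine hypothesis in (b) cannot be dropped (Remark \ref{baire}). For the remaining polynomials on bounded sets we obtain only the less explicit criterion of Remark \ref{anyset}.

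Our analysis of Weyl sums is a form of the circle method argument of \cite{AO}. As in \cite{Og}, it exploits the rapid growth of the denominators of good approximations. The treatment of noninteger powers builds on \cite{G}. The proof of Theorem \ref{thm2} passes through a special case of Davenport's problem on value sets of polynomials modulo primes. We use the Galois-theoretic approach of Fried \cite{Fr} (see also \cite{Mu}) and prove the case that we need directly.

\section{Weyl sums and simultaneous rational approximations}

We rely on the following form of Weyl's inequality \cite[Th.~1.6]{W}.

\begin{oldassertion}[Wooley, 2012]\label{D}
Let $n\geq2$, $0<\tau<1/(4n(n-1))$ and $\delta>n\tau$. Suppose that $M$ is large in terms of $n,\tau,\delta$ and that $|\sum_{k\leq M}e(\beta_1k+\dots+\beta_nk^n)|\geq M^{1-\tau}$. Then there are integers $1\leq q\leq M^\delta$ and $b_1,\dots,b_n$ with $|q\beta_j-b_j|\leq M^{\delta-j}$ for all $j$.
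\end{oldassertion}

Fix $g_1,\dots,g_r\in\Z[y]$ of degrees $n=n_1>\dots>n_r\geq1$. In this section all implied constants depend only on these polynomials. For $t\in\R^r$ put $P_t=\sum t_ig_i$. Since the degrees are distinct,
\begin{equation}\label{triang}
\parbox{0.8\textwidth}{$t_i$ is a fixed rational linear combination of the coefficients of $y^{n_1},\dots,y^{n_i}$ in $P_t$.}
\end{equation}
For $s\in\Q^r$ let $q(s)$ be the least common denominator of $s_1,\dots,s_r$, and write $G(s)=G(P_s)$. We call $s$ an {\it approximant of $t$ at level $N$} if
$$q(s)\leq N^{1/10}\qquad\text{and}\qquad|t_i-s_i|\leq N^{1/10-n_i}\quad\text{for all }i.$$

\begin{lemma}\label{l1}
There is $\tau>0$ with the following properties. If $t$ has no approximant at level $N\geq2$, then $\sum_{k\leq M}e(P_t(k))\ll N^{1-\tau}$ for $N/2\leq M\leq2N$. For all $s\in\Q^r$ we have $G(s)\ll q(s)^{-\tau}$.
\end{lemma}

\begin{proof}
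We may assume that $N$ is large. Apply Theorem \ref{D} with degree $\max(n,2)$, $\delta=1/20$ and a small $\tau$. If the sum is at least $M^{1-\tau}$ in modulus, then the theorem and \eqref{triang} give $s$ with $q(s)\ll M^{1/20}$ and $|t_i-s_i|\ll M^{1/20-n_i}$. Such an $s$ is an approximant at level $N$. This proves the first claim.

Now let $t=s$, $q=q(s)>1$ and $M=N=q^2$. The sum equals $NG(s)$. An approximant $s'$ would have $q(s')\leq q^{1/5}$, so $s'\neq s$ and $\max_i|s_i-s_i'|\geq q^{-6/5}>N^{-9/10}$, which is impossible. Hence the first claim yields the second.
\end{proof}

From now on $N$ and $N'$ run over the powers of two, $B_N=\{k\in\Z:N\leq k<2N\}$, and $J$ denotes a set of consecutive integers.

Fix $t$. If $s\neq s'$ are approximants at levels $8\leq N\leq N'$, then
$$\frac1{q(s)q(s')}\leq\max_i|s_i-s_i'|\leq2N^{-9/10},$$
so $q(s')\geq\frac12N^{4/5}\geq2N^{1/10}\geq2q(s)$. Thus each level $N\geq8$ has at most one approximant, and the denominators of distinct approximants differ by a factor of at least two. Denoting by $\mathfrak A$ the set of all approximants at levels $N\geq8$, we get from Lemma \ref{l1}
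\begin{equation}\label{lac}
\sum_{s\in\mathfrak A}|G(s)|\log2q(s)\ll1.
\end{equation}
Put $\mu(s)=\max_i|t_i-s_i|^{1/n_i}$. We call $N$ {\it resonant with $s$} if
\begin{equation}\label{res}
N\geq\max(8,q(s)^{10})\qquad\text{and}\qquad N\mu(s)\leq1.
\end{equation}
In that case $s$ is the approximant at level $N$, and we set $w_N=G(s)$. For all other $N$ we set $w_N=0$. Finally, let
$$E_N=\frac1N\max_{J\subset B_N}\Big|\sum_{k\in J}\big(e(P_t(k))-w_N\big)\Big|.$$

\begin{lemma}\label{l2}
Uniformly in $t\in\R^r$, we have $\sum_N|w_N-w_{2N}|\ll1$ and $\sum_NE_N\ll1$.
\end{lemma}

\begin{proof}
By \eqref{res}, the levels resonant with a given $s$ are consecutive powers of two. So the first sum is at most $2\sum_{s\in\mathfrak A}|G(s)|\ll1$.

For $N<8$ we have $E_N\leq1$. If $N\geq8$ has no approximant, then $E_N\ll N^{-\tau}$ by Lemma \ref{l1}. Suppose that $s$ is the approximant at level $N\geq 8$. Put $\beta=t-s$ and $\mu=\mu(s)$, and let $J=\{k:M\leq k<M'\}$ with integers $N\leq M\leq M'\leq2N$. The partial sums of $e(P_s(k))-G(s)$ are $O(q(s))$, and $P_\beta'(y)\ll N^{-9/10}$ on $[N,2N]$. The Abel transformation and comparison of the sum with the integral give
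$$\sum_{k\in J}e(P_t(k))=G(s)\int_M^{M'}e(P_\beta(y))\,dy+O(N^{1/5}).$$
If $N\mu\leq1$, then $P_\beta(y)\ll N\mu$ on $[N,2N]$, and the integral equals $|J|+O(N\cdot N\mu)$. If $N\mu>1$, write $P_\beta(y)=\sum\gamma_jy^j$. By \eqref{triang},
$$\max_{j\geq1}|\gamma_j|N^j\gg\max_i|\beta_i|N^{n_i}\geq N\mu.$$
The standard bound \cite[Th.~7.3]{V}
$$\int_0^Me(P_\beta(y))\,dy\ll M\Big(1+\sum_{j\geq1}|\gamma_j|M^j\Big)^{-1/n},$$
applied to $M$ and $M'$, shows that our integral is $O(N(N\mu)^{-1/n})$. In both cases
$$E_N\ll N^{-4/5}+|G(s)|\min\big(N\mu,(N\mu)^{-1/n}\big).$$
For a fixed $s$ the minima have a bounded sum over $N$. It remains to use \eqref{lac}.
\end{proof}

\section{Lemmas on the coefficients}

Let $\{c_k\}\in\mathrm{MVBVS}$. Fix a power of two $\Lambda\geq2\lambda$ and put
$$u_N=\sum_{k\in B_N}|c_k|,\qquad u_N^*=\max_{N/\Lambda\leq N'\leq\Lambda N}u_{N'},$$
$$v_N=N\Big(\max_{k\in B_N}|c_k|+\sum_{k\in B_N}|c_k-c_{k+1}|\Big),\qquad\eta_l=\sup_{N>l/2}v_N.$$
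Condition \eqref{mvbv} gives $u_N\leq v_N\ll u_N^*$. Hence the conditions $kc_k\to0$, $u_N\to0$ and $\eta_l\to0$ are equivalent. For any numbers $b_k$, the Abel transformation gives
\begin{equation}\label{abel}
\max_{J\subset B_N}\Big|\sum_{k\in J}c_kb_k\Big|\leq\frac{v_N}N\max_{J\subset B_N}\Big|\sum_{k\in J}b_k\Big|.
\end{equation}

The next lemma is a test of Abel--Olivier type; for real coefficients and $\omega_k\equiv1$, compare \cite{FTZ} and \cite{De}.

\begin{lemma}\label{l3}
Let $\{\omega_k\}$ be periodic with mean value $\Omega\neq0$. If
$$\epsilon_N:=\max_{J\subset B_N}\Big|\sum_{k\in J}c_k\omega_k\Big|\to0,$$
then $kc_k\to0$ and $\sum c_k(\omega_k-\Omega)$ converges. In particular, convergence of $\sum c_k\omega_k$ implies both $kc_k\to0$ and convergence of $\sum c_k$.
\end{lemma}

\begin{proof}
By \eqref{abel}, for $J\subset B_N$ we have
\begin{equation}\label{per}
\sum_{k\in J}c_k(\omega_k-\Omega)\ll v_N/N,
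\end{equation}
and so $|\sum_{k\in J}c_k|\leq C(\epsilon_N+v_N/N)$. Let $H\leq N$ be a power of two, and cut $B_N$ into $H$ intervals of equal length. On each of them, $c_k$ differs from its average by at most its variation over that interval. Therefore
$$u_N\leq CH(\epsilon_N+v_N/N)+v_N/H.$$
Since $v_N\ll u_N^*$, we can fix $H$ so that $u_N\leq CH\epsilon_N+\Lambda^{-4}u_N^*$ for all large $N$. Iterate this inequality $j=\lfloor\frac12\log_\Lambda N\rfloor$ times. Only levels $N'\in[N^{1/2},N^{3/2}]$ occur, and $u_{N'}\ll N'$ because $\{c_k\}$ is bounded. We obtain
$$u_N\ll\sup_{N'\geq\sqrt N}\epsilon_{N'}+\Lambda^{-4j}N^{3/2}\to0.$$
Thus $kc_k\to0$ and $v_N$ is bounded. Now \eqref{per} shows that $\sum c_k(\omega_k-\Omega)$ converges.
\end{proof}

\begin{lemma}\label{l4}
Let $\{\omega_k\}$ be periodic with nonzero mean value, and let $f$ be as in \eqref{series}. If $\sum c_k\omega_k\sin f(k)x$ converges uniformly on an interval containing $0$, then $kc_k\to0$.
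\end{lemma}

\begin{proof}
By oddness of the sine, we may assume that $a_1>0$ and that the interval contains some $[0,h]$, $h>0$. For large $N$ the point $x_N=1/f(2N)$ lies in $[0,h]$, and the factors $1/\sin f(k)x_N$, $k\in B_N$, are monotone and bounded independently of $N$. The Abel transformation gives
$$\epsilon_N\ll\max_{J\subset B_N}\Big|\sum_{k\in J}c_k\omega_k\sin f(k)x_N\Big|\to0,$$
and Lemma \ref{l3} applies.
\end{proof}

\section{The case of a polynomial}

\begin{proof}[Proof of Theorem \ref{thm1} (a), (b)]
{\it Sufficiency.} By Lemma \ref{l3} with $\omega_k\equiv1$, in both parts we have $kc_k\to0$, that is, $\eta_l\to0$. Write
$$xf/2\pi=t_0+P_t,$$
where the polynomials $g_i$ are chosen as follows. In part (a) they are the monomials $y^n,\dots,y$, where $n=\deg f$, and $t_0=xf(0)/2\pi$. In part (b) the space $V$ contains no nonzero constant, since $G(1/4)$ is not real. So $V$ has a basis $g_1,\dots,g_r\in\Z[y]$ of distinct positive degrees. As $f$ lies in its real span, we can take $t_0=0$.

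Apply \eqref{abel} to $b_k=\Im\big(e(t_0)(e(P_t(k))-w_N)\big)$ and sum over $N$. By Lemma \ref{l2}, uniformly in $x\in\R$ and $L\geq l$,
\begin{equation}\label{main}
\sum_{k=l}^Lc_k\sin f(k)x=\sum_N\Im\big(e(t_0)w_N\big)\sum_{k\in B_N\cap[l,L]}c_k+O(\eta_l).
\end{equation}
In part (b) all $w_N$ are real by \eqref{real}, and the main term vanishes. In part (a) the sequence $w_N$ is bounded and has uniformly bounded variation by Lemma \ref{l2}. One more Abel transformation shows that the main term is
$$O\Big(\sup_{L'\geq l}\Big|\sum_{k=l}^{L'}c_k\Big|\Big).$$
In both cases the Cauchy criterion holds uniformly in $x$.

{\it Necessity.} Part (b) follows from Lemma \ref{l4}. In part (a), choose $R=\sum s_if_i\in V$ with $\Im G(R)\neq0$. By Kronecker's theorem there are real $x_\nu$ such that $x_\nu\theta_i/2\pi\to s_i$ modulo $1$ for all $i$. As the $f_i(k)$ are integers,
$$\sin f(k)x_\nu\to\omega_k:=\sin2\pi R(k)\qquad\text{for each }k.$$
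Passing to the limit in the uniform Cauchy criterion, we see that $\sum c_k\omega_k$ converges. The sequence $\omega_k$ is periodic with mean value $\Im G(R)\neq0$. By Lemma \ref{l3}, $\sum c_k$ converges.
\end{proof}

\begin{remark}\label{anyset}
With the monomial basis, \eqref{main} holds for every real polynomial as soon as $kc_k\to0$. Under this condition, series \eqref{series} converges uniformly on an arbitrary set if and only if $\sum_N\Im(e(t_0)w_N)\sum_{k\in B_N}c_k$ does.
\end{remark}

\section{The case of a noninteger power}

Following \cite{G}, we look for independent frequencies among the squarefree indices. In the rational case the next lemma is a variant of Besicovitch's theorem \cite{Be}.

\begin{lemma}\label{l5}
Under the hypotheses of Theorem \ref{thm1} (c) there are positive integers $Q$ and $k_0$ such that the numbers $f(k)$, where $k\geq k_0$ is squarefree and coprime to $Q$, are linearly independent over $\Q$.
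\end{lemma}

\begin{proof}
Below, $k,k'>1$ are squarefree and coprime to $Q$. We shall find $Q$, a field $K$ containing all $a_i$, an exponent $\gamma$ of $f$, and a nonempty set $I$ of indices such that

(1) the distinct lines among the $Kk^{\alpha_i}$ form a direct sum;

(2) $Kk^\gamma=K(k')^{\alpha_i}$ if and only if $k'=k$ and $i\in I$.

\noindent Then the component of $f(k')$ in the line $Kk^\gamma$ is zero for $k'\neq k$ and equals $\sum_{i\in I}a_ik^{\alpha_i}$ for $k'=k$. The latter is nonzero for large $k$, which proves the lemma.

{\it All exponents are rational.} Let $K=\Q(a_1,\dots,a_m)\subset\R$. Suppose that $z>0$ has a power in $K$ and has degree $d\geq2$ over $K$. Its conjugates have modulus $z$, so its norm is $\pm z^d$. Hence its minimal polynomial is $y^d-z^d$, and its trace is zero. Dividing a linear relation between representatives of distinct lines by one of them and taking the trace, we get (1).

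The algebraic numbers in the finitely generated field $K$ form a number field $K_0$. Let $Q$ be the absolute value of its discriminant. Let $\gamma$ be a noninteger exponent and $I=\{i:\alpha_i-\gamma\in\Z\}$. If $k^\gamma/(k')^{\alpha_i}\in K$, this number lies in $K_0$. Since the primes $p\nmid Q$ are unramified in $K_0$, for each of them
$$\gamma\ord_pk-\alpha_i\ord_pk'\in\Z.$$
Taking $p\mid k$, we get $p\mid k'$ and $i\in I$. Then $\alpha_i\notin\Z$, so every prime factor of $k'$ divides $k$. This proves (2).

{\it Some exponent $\gamma$ is irrational.} Choose real $\gamma_0=1,\gamma_1,\dots,\gamma_d$, linearly independent over $\Q$, such that every $\alpha_i$ lies in $\Q+\Z\gamma_1+\dots+\Z\gamma_d$. Let $K$ be generated by all algebraic numbers, the $a_i$ and the $\gamma_h$. Put $D=\trdeg_\Q K<\infty$.

We use the following observation twice. Attach to each prime $p$ a finite tuple of numbers. Define the defect of a finite set $\mathcal P$ of primes as the total number of entries attached to $\mathcal P$ minus their transcendence degree over $K$. The defect is nonnegative and superadditive on disjoint sets. If it is bounded, remove a set of maximal defect; all the remaining entries are then algebraically independent over $K$.

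By Schanuel's conjecture the numbers $\log p$ are algebraically independent over $\Q$, so their defect is at most $D$. After removing finitely many primes, they are algebraically independent over $K$. For a finite set $\mathcal P$ of remaining primes, the numbers $\gamma_h\log p$, $0\leq h\leq d$, $p\in\mathcal P$, are thus linearly independent over $\Q$. A second application of the conjecture gives
$$(d+1)|\mathcal P|\leq D+|\mathcal P|+\trdeg_KK(p^{\gamma_h}:1\leq h\leq d,\ p\in\mathcal P).$$
So the tuples $(p^{\gamma_1},\dots,p^{\gamma_d})$ also have defect at most $D$. Hence, for a suitable $Q$, all $p^{\gamma_h}$ with $p\nmid Q$ and $1\leq h\leq d$ are algebraically independent over $K$.

Each $k^{\alpha_i}$ is an algebraic number times a Laurent monomial in these quantities, which gives (1). The monomial of $k^\gamma$ involves exactly the primes dividing $k$ and determines $\gamma$ modulo $\Q$. This gives (2) with $I=\{i:\alpha_i-\gamma\in\Q\}$.
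\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (c)]
Sufficiency is obvious. Suppose that the series converges uniformly on $\R$. By Lemma \ref{l4}, $v_N$ is bounded. Let $S$ be the set of indices from Lemma \ref{l5}, with $k_0$ so large that $|f|$ is positive and strictly increasing on $[k_0,\infty)$. The number of elements of $S$ up to $M$ is $\kappa M+O(\sqrt M)$, where $0<\kappa<1$. Inequality \eqref{abel} also holds for $|c_k|$ in place of $c_k$, with the same $v_N$. It gives
\begin{equation}\label{dens}
\sum_{k\in S\cap[l,L]}|c_k|=\kappa\sum_{k=l}^L|c_k|+O(1).
\end{equation}
Fix $l\geq k_0$ such that $|\sum_{k=l}^Lc_k\sin f(k)x|\leq1$ for all $L\geq l$ and all $x$.

The indices outside $S$ are suppressed by a Riesz product with a small parameter, a device familiar from the theory of Sidon sets (cf.\ \cite{Dr}). For $\varepsilon=\kappa/4$ and signs $\sigma_k=\pm1$ put
$$\Pi(x)=\prod_{k\in S\cap[l,L]}\big(1+2\varepsilon\sigma_k\sin f(k)x\big)\geq0.$$
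Let $\mathbf M$ denote the mean value over $\R$. In the expansion of $\Pi$, the frequencies $\sum\nu_kf(k)$, $\nu_k\in\{0,\pm1\}$, are distinct by Lemma \ref{l5}, and their coefficients have modulus $\varepsilon^{\sum|\nu_k|}$. Hence $\mathbf M(\Pi)=1$, and for $l\leq k\leq L$
$$\mathbf M(\Pi\sin f(k)x)=\varepsilon\sigma_k\quad(k\in S),\qquad|\mathbf M(\Pi\sin f(k)x)|\leq\varepsilon^2\quad(k\notin S).$$
The last bound holds because, for $k\notin S$, the number $f(k)$ is neither $0$ nor $\pm f(k')$ with $k'\in S$.

Multiply $\sum_{k=l}^Lc_k\sin f(k)x$ by $\Pi$ and take the mean value, first with $\sigma_k$ the sign of $\Re c_k$ and then with $\sigma_k$ the sign of $\Im c_k$. Adding the results, we get
$$\varepsilon\sum_{k\in S\cap[l,L]}|c_k|\leq2+2\varepsilon^2\sum_{k=l}^L|c_k|.$$
Since $\varepsilon\kappa-2\varepsilon^2>0$, this and \eqref{dens} bound $\sum_{k=l}^L|c_k|$ independently of $L$.
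\end{proof}

\section{Proof of Theorem \ref{thm2}}

We start with a lemma on convolutions. Its proof uses the method of $p$-th powers of Schur and Wielandt \cite[Ch.~IV]{Wi}. The statement is close to Muzychuk's description of rational Schur rings over cyclic groups \cite{Mz}.

\begin{lemma}\label{l6}
Let $n$ be odd, and let $\mathcal M$ be the space of all complex functions on $\Z/n\Z$ that are constant on the classes of a given partition. Suppose that

(1) $b(sz)=b(z)$ for all $b\in\mathcal M$ and all $s$ coprime to $n$;

(2) the convolution of any three elements of $\mathcal M$ lies in $\mathcal M$;

(3) $\sum_zb(z)e(z/n)\neq0$ for some $b\in\mathcal M$.

\noindent Then $\{0\}$ is a class of the partition.
\end{lemma}

\begin{proof}
For $d\mid n$ let $H_d$ be the indicator of the subgroup of order $d$. By (1), $b(z)$ depends only on the order of $z$. So each $b\in\mathcal M$ is uniquely of the form $\sum_{d\mid n}b_dH_d$, and the $b_d$ are integers if $b$ is integer-valued. Note that $b_1=\sum_zb(z)e(z/n)$. For a prime $p\mid n$ put $D_pb=\sum_{p\nmid d}b_dH_d$. We claim that $D_p\mathcal M\subset\mathcal M$.

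It suffices to consider the indicator $b$ of a class. Convolution is commutative, and $H_d^{*p}=d^{p-1}H_d$. Hence
$$b^{*p}\equiv\sum_{d\mid n}b_d^p\,d^{p-1}H_d\equiv D_pb\pmod p.$$
Since $p$ is odd, $b^{*p}\in\mathcal M$ by (2). So $D_pb$ is constant modulo $p$ on each class. Let $z$ have order $j$. If $p\mid j$, then $D_pb(z)=0$. Otherwise
$$D_pb(z)=\sum_{j\mid d}b_d-\sum_{jp\mid d}b_d=b(z)-b(z'),$$
where $z'$ has order $jp$. Thus $D_pb$ takes only the values $0,\pm1$, which are distinct modulo $p$. It is therefore constant on each class, and the claim follows.

Applying all the operators $D_p$ to the function from (3), we get $b_1H_1\in\mathcal M$ with $b_1\neq0$.
\end{proof}

\begin{lemma}\label{l7}
If a nonconstant $h\in\Z[y]$ is symmetric modulo every prime, then $h(\rho-y)=-h(y)$ for some $\rho\in\Q$.
\end{lemma}

\begin{proof}
Let $n=\deg h$, let $h_n$ be the leading coefficient, and put $g(y)=-h(-y)$. We may assume that $g\neq h$. For every integer $t_0$, the polynomials $h-t_0$ and $g-t_0$ have equally many roots modulo each prime. Suppose that both are separable. By Chebotarev's theorem, every element of the Galois group of $(h-t_0)(g-t_0)$ over $\Q$ then fixes equally many roots of the two factors.

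If $n$ were even, then for large $|t_0|$ of a suitable sign $h-t_0$ would have two real roots and $g-t_0$ none. Complex conjugation rules this out. So $n$ is odd, and $g$ also has leading coefficient $h_n$.

Let $\Gamma$ be the Galois group of $(h(y)-t)(g(y)-t)$ over $\Q(t)$, where $t$ is an indeterminate. By Hilbert's irreducibility theorem, some integer specialization $t_0$ is separable and has the same group, with the same action on the roots. Hence the permutation representations of $\Gamma$ on the roots of $h-t$ and of $g-t$ have equal characters, and so they are equivalent over $\mathbb C$.

Put $t=h_nu^n$ and $\zeta=e(1/n)$. There are Laurent series $\xi(u)=u+O(1)$ and $\psi(u)=u+O(1)$ in $\Q((1/u))$ with $h(\xi)=g(\psi)=t$. The roots of $h-t$ and of $g-t$ are
$$\xi_i=\xi(\zeta^iu),\qquad\psi_i=\psi(\zeta^iu),\qquad i\in\Z/n\Z.$$
The automorphisms $u\mapsto\zeta u$ and $\zeta\mapsto\zeta^s$, $(s,n)=1$, of the field $\Q(\zeta)((1/u))$ fix $\Q(t)$. They give elements of $\Gamma$ which act on both sets of indices by $i\mapsto i+1$ and by $i\mapsto si$.

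A matrix intertwines the two representations exactly when its entries are constant on the $\Gamma$-orbits of pairs $(\xi_i,\psi_j)$. By the above, these matrices have the form $(b(i-j))_{i,j}$, where $b$ runs over a space $\mathcal M$ defined by a partition of $\Z/n\Z$ and satisfying condition (1) of Lemma \ref{l6}. In particular, they are symmetric. Permutation matrices are orthogonal, so if $M_1,M_2,M_3$ intertwine, then so does $M_1M_2^{T}M_3=M_1M_2M_3$. This is condition (2). Finally, some intertwining matrix is invertible, and $\sum_zb(z)e(z/n)$ is one of its eigenvalues. This is condition (3).

By Lemma \ref{l6} the pairs $(\xi_i,\psi_i)$ form one orbit. Hence $\xi_0$ and $\psi_0$ have the same stabilizer. Since $t=h(\xi_0)=g(\psi_0)$, this means that $\Q(\xi_0)=\Q(\psi_0)$. So $\psi_0$ is a linear fractional function of $\xi_0$ with rational coefficients. Both series begin with $u$, and therefore $\psi_0=\xi_0-\rho$ with $\rho\in\Q$. We conclude that $h(y)=g(y-\rho)=-h(\rho-y)$.
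\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $f$ be balanced. Then (ii) holds for any $\rho$. As in Section 4, choose a basis $g_1,g_2,\dots\in\Z[y]$ of $V$ with positive degrees $n_1>n_2>\dots$. By \eqref{real}, every nonzero $h\in V\cap\Z[y]$ is nonconstant and symmetric modulo every prime. By Lemma \ref{l7} it has odd degree $n$ and satisfies $h(\rho(h)-y)=-h(y)$. Comparing coefficients gives $\rho(h)=-2h_{n-1}/(nh_n)$, where $h_j$ is the coefficient of $y^j$.

For $i\geq2$ we have $n_i\leq n_1-2$, so $\rho(g_1+g_i)=\rho(g_1)=:\rho$. Subtracting the identities for $g_1+g_i$ and $g_1$, we get $g_i(\rho-y)=-g_i(y)$. Thus (i) holds for the whole basis, and hence for $f$.

Conversely, assume (i) and (ii). Since $\rho$ is rational and the $\theta_i$ are linearly independent over $\Q$, we have $F(\rho-y)=-F(y)$. If $p$ does not divide the denominator of $\rho$, the map $k\mapsto\rho-k$ permutes the residues modulo each power of $p$. So $F$ is symmetric modulo these powers. The remaining primes are covered by (ii), and the Chinese remainder theorem finishes the proof.
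\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm3} (a)]
After rescaling $x$ we may assume that $f\in\Z[y]$. For a fixed $q$, the numbers $G(af/q)$ with $(a,q)=1$ are conjugate elements of an abelian extension of $\Q$. So either all of them vanish or none does, and either all are real or none is. Call $q$ {\it active} if they are nonzero and {\it skew} if they are not real.

For infinitely many primes $p$ the nonconstant polynomial $f'$ has a root $k$ modulo $p$. Then $f(k+p)\equiv f(k)\pmod{p^2}$, so $f$ is not uniformly distributed modulo $p^2$. Hence $p$ or $p^2$ is active.

If $f$ is not balanced, there is a skew $q_0$. For $q_1$ coprime to $q_0$, the Chinese remainder theorem gives
$$G(f/q_0+f/q_1)=G(f/q_0)\,G(f/q_1).$$
So if $q_1$ is active, then $q_1$ or $q_0q_1$ is skew. Thus there are arbitrarily large skew $q$. Recall also that any given interval contains a reduced fraction with denominator $q$ once $q$ is large enough.

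It follows that for $f$ not balanced the points $x=2\pi a/q$, with $(a,q)=1$ and $q$ skew, are dense. At such a point $\omega_k=\sin f(k)x$ is periodic with nonzero mean value. If the series converges there, then $\sum c_k$ converges by Lemma \ref{l3}, and Theorem \ref{thm1} (a) applies.

Now let $f$ be balanced, and let the series converge uniformly on an interval. Choose an interior point $x_0=2\pi a/q$ with $(a,q)=1$ and $q$ active. The sequence $\omega_k=\cos f(k)x_0$ has mean value $G(af/q)\neq0$, and
$$\sin f(k)(x_0+x)-\sin f(k)(x_0-x)=2\omega_k\sin f(k)x.$$
Lemma \ref{l4} gives $kc_k\to0$, and Theorem \ref{thm1} (b) applies.
\end{proof}

For part (b) we use, as in \cite{G}, two classical estimates for a smooth real function $\phi$ on $[N,2N]$ and $J\subset B_N$.

(E1) If $\phi'$ is monotone and $0<\vartheta\leq|\phi'|\leq1/2$, then $\sum_{k\in J}e(\phi(k))\ll1/\vartheta$ (see \cite[Cor.~8.11]{IK}).

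(E2) If $d\geq2$, $\varepsilon>0$, $|\phi^{(d)}|\asymp ZN^{-d}$ and $N^\varepsilon\leq Z\leq N^{d-\varepsilon}$, then $\sum_{k\in J}e(\phi(k))\ll N^{1-\delta}$ with $\delta=\delta(d,\varepsilon)>0$ (see \cite[Th.~8.4]{IK}).

\begin{proof}[Proof of Theorem \ref{thm3} (b)]
Necessity is Lemma \ref{l4}. Let $kc_k\to0$ and $0<x\leq X$. The implied constants below may depend on $f$ and $X$.

Suppose first that $f$ is not a polynomial. Let $\gamma$ be its largest noninteger exponent, and put $\varepsilon=\frac12\min(\gamma,1)$ and $Y=xN^\alpha$. We claim that for some $\delta>0$ and all large $N$
\begin{equation}\label{nonint}
\frac1N\max_{J\subset B_N}\Big|\sum_{k\in J}\sin f(k)x\Big|\ll\min(Y,1/Y)+N^{-\delta}.
\end{equation}
Put $\phi=xf/2\pi$. There are four cases.

1) If $Y\leq1$, use $|\sin f(k)x|\ll Y$.

2) If $1<Y\leq N^{1-\varepsilon}$, then $\phi'$ is monotone and $|\phi'|\asymp Y/N$, so (E1) applies.

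3) If $x\geq N^{-\varepsilon}$, take $d=\lfloor\alpha\rfloor+2$. The integer powers disappear from $\phi^{(d)}$, and (E2) applies with $Z=xN^\gamma\in[N^\varepsilon,XN^\alpha]$.

4) If $x<N^{-\varepsilon}$ and $Y>N^{1-\varepsilon}$, then $\alpha>1$, and (E2) applies with $d=\lceil\alpha\rceil$ and $Z=Y\in[N^{1-\varepsilon},N^{\alpha-\varepsilon}]$.

The right-hand side of \eqref{nonint} has a bounded sum over $N$, uniformly in $x$. By \eqref{abel}, $\sum_{k=l}^Lc_k\sin f(k)x\ll\eta_l$ for large $l$, as required.

Now let $f$ be a polynomial. Use \eqref{main} with the monomial basis, indexed so that $t_j$ is the coefficient of $y^j$ in $xf/2\pi$. By hypothesis there are $i,j\geq1$ such that $|t_j|\asymp x$ and $t_i=\vartheta t_j$, where, for some $\nu>0$,
$$|b\vartheta-b'|\gg|b|^{-\nu}\qquad\text{for all integers }b\neq0\text{ and }b'.$$
The inner sums in \eqref{main} are at most $\eta_l$ in modulus. So it suffices to show that $\sum_N|\Im(e(t_0)w_N)|\ll1$. We may ignore a bounded number of levels. Let a large $N$ be resonant with $s$, and put $q=q(s)$. Then $|t_h-s_h|\leq1/N$ for all $h\geq1$.

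If $s=0$, then $w_N=1$ and $t_0\ll x\ll1/N$. These levels contribute $O(1)$.

If $s\neq0$, some $|s_h|$ is at least $1/q\geq N^{-1/10}$. Hence $|t_j|\asymp x\gg N^{-1/10}$, and $s_j\neq0$. The integer $b=qs_j$ satisfies $0<|b|\ll q$ and $|b\vartheta-qs_i|\ll q/N$. Therefore $N\ll q^{\nu+1}$. So $s$ accounts for $O(\log2q)$ levels, and by \eqref{lac} all $s\neq0$ together contribute $O(1)$.
\end{proof}

\begin{remark}\label{baire}
Fix an interval $I$ and a sequence $c_k\searrow0$ with $kc_k\to0$ and $\sum c_k=\infty$. Let $f(y)=y^2+\vartheta y$. For rational $\vartheta$ this polynomial is not balanced, by Theorem \ref{thm2}. The proof of Theorem \ref{thm3} (a) then gives $x\in I$ for which $\sin f(k)x$ is periodic with nonzero mean value, and by \eqref{per} the partial sums of \eqref{series} at $x$ are unbounded. Hence, for each $C$, the set of $\vartheta$ for which some partial sum exceeds $C$ in modulus at some point of $I$ is open and dense. By Baire's theorem, there are irrational $\vartheta$ for which \eqref{series} does not converge uniformly on $I$.
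\end{remark}

\end{document}
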